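\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Roman{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\econst}{\mathrm{e}}
\newcommand{\Cp}{\mathrm{C}_p}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Matrix Concentration for Products: An Elementary Proof}
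\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the growth and concentration theorem of Huang, Niles-Weed, Tropp, and Ward for random matrix products. The hypotheses, the constants, and the range of exponents are those of the original. In place of the uniform smoothness theorem for the Schatten classes, the proof uses a trace inequality whose main step is one application of Cauchy--Schwarz.
\end{abstract}

\maketitle

\section{Motivation}

Huang, Niles-Weed, Tropp, and Ward~\cite{HNTW} showed that two statistics control a product of independent random matrices: the product of the norms of the means and the sum of the relative variances. Their theorem holds for any number of factors in any dimension, which suits it to the analysis of stochastic iterations.

Their proof is a brief recursion, but it rests on a substantial result that is quoted without proof. This is the sharp uniform smoothness inequality of Ball, Carlen, and Lieb~\cite{BCL} for the Schatten $p$-norm. Elementary proofs of that inequality are available when $p \geq 3$. The proofs we know that reach every $p \geq 2$ pass through the dual Schatten class or through an embedding theorem. Further steps are then needed to convert the inequality into a statement about random matrices with the right constant.

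The purpose of this paper is to prove the whole theorem from the spectral theorem and calculus in one real variable. The argument takes about two pages, and it treats all exponents in the same way.

\section{Contributions}

We first recall a scalar calculation that serves as the template for the proof.

\subsection{Context: A Random Number Plus Noise}
\label{sec:scalar}

Let $X$ and $H$ be real random variables in $L_p$, where $p \geq 2$, and suppose that $\E[H \mid X] = 0$. The function $\varphi(t) = \E\abs{X + tH}^p$ has $\varphi'(0) = 0$. By H\"older's inequality,
\begin{equation} \label{eq:scalar}
\varphi''(t) = p(p-1) \E\big[\abs{X+tH}^{p-2} H^2\big] \leq p(p-1) \norm{H}_{L_p}^2 \, \varphi(t)^{1-2/p}.
\end{equation}
Since the power $2/p$ is concave, $(\varphi^{2/p})'' \leq 2(p-1)\norm{H}_{L_p}^2$. Two integrations lead to an inequality of Rio~\cite{Rio}:
\[
\norm{X+H}_{L_p}^2 \leq \norm{X}_{L_p}^2 + (p-1)\norm{H}_{L_p}^2.
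\]
We will carry out the same calculation for matrices.

\subsection{The Theorem on Products}

Write $\norm{\cdot}$ for the spectral norm and $\norm{\cdot}_p$ for the Schatten $p$-norm. As in~\cite{HNTW}, put
\[
\tnorm{\mtx{X}}_{p,q} := \big(\E\norm{\mtx{X}}_p^q\big)^{1/q}
\quad\text{and}\quad
\Cp := p-1.
\]
Here is the result to be proved~\cite[Thm.~5.1]{HNTW}.

\begin{bigthm}[Huang--Niles-Weed--Tropp--Ward] \label{thm:main}
Fix real numbers $2 \leq q \leq p$. Let $\mtx{Y}_1, \dots, \mtx{Y}_n$ be independent random matrices in $\mathbb{C}^{d\times d}$ for which
\[
\norm{\E\mtx{Y}_i} \leq m_i
\quad\text{and}\quad
\big(\E\norm{\mtx{Y}_i - \E\mtx{Y}_i}^q\big)^{1/q} \leq \sigma_i m_i
\quad\text{for $i = 1, \dots, n$.}
\]
Set $M = \prod_{i=1}^n m_i$ and $v = \sum_{i=1}^n \sigma_i^2$. For every fixed $\mtx{Z}_0 \in \mathbb{C}^{d\times r}$, the product $\mtx{Z}_n = \mtx{Y}_n \cdots \mtx{Y}_1 \mtx{Z}_0$ obeys
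\begin{align}
\tnorm{\mtx{Z}_n}_{p,q} &\leq \econst^{\Cp v/2} \norm{\mtx{Z}_0}_p \cdot M; \label{eq:growth} \\
\tnorm{\mtx{Z}_n - \E\mtx{Z}_n}_{p,q} &\leq \big(\econst^{\Cp v} - 1\big)^{1/2} \norm{\mtx{Z}_0}_p \cdot M. \label{eq:conc}
\end{align}
\end{bigthm}

\subsection{Proof Strategy}

Only the step~\eqref{eq:scalar} is sensitive to commutativity. To extend it, we compare the gradients of $\tr\abs{\cdot}^p$ at two Hermitian matrices $\mtx{A}$ and $\mtx{B}$. In the eigenbases of $\mtx{A}$ and $\mtx{B}$, the quantity of interest is a weighted sum of the squared entries of $\mtx{H} = \mtx{B} - \mtx{A}$. The Cauchy--Schwarz inequality and a scalar integral bound it by a weighted sum of the squared \emph{eigenvalues} of $\mtx{H}$. At that point, H\"older's inequality for numbers applies, just as in~\eqref{eq:scalar}.

The rest of the scalar calculation then goes through, and the theorem follows from the recursion in~\cite{HNTW}.

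\subsection{Roadmap}

Section~\ref{sec:related} compares this proof with earlier ones. Section~\ref{sec:tools} establishes the trace inequality and the matrix form of Rio's inequality. Section~\ref{sec:products} deduces Theorem~\ref{thm:main}, along with the tail bounds that open the paper~\cite{HNTW}. Section~\ref{sec:extensions} records two by-products, including a version of the theorem for $q > p$.

\section{Related Work}
\label{sec:related}

Theorem~\ref{thm:main} and Proposition~\ref{prop:averages} below are known results. Our contribution is their proof, so this section concentrates on methods.

\subsection{Direct Connections}

The proof in~\cite{HNTW} starts from the Ball--Carlen--Lieb inequality (their Fact~4.1). It lifts the inequality to random matrices (Corollary~4.2), derives a martingale inequality with a superfluous factor of two (Proposition~4.3), and removes that factor by subdivision and a limit (Lemma~A.1).

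Henriksen and Ward~\cite{HW} and Kathuria, Mukherjee, and Srivastava~\cite{KMS} treat bounded perturbations of the identity by means of the matrix Bernstein and Freedman inequalities, respectively. These arguments do not yield Theorem~\ref{thm:main}.

\subsection{Proofs of Uniform Smoothness}

Tomczak-Jaegermann~\cite{TJ} found the sharp smoothness constant for even $p$. Ball, Carlen, and Lieb~\cite{BCL} reach all exponents by duality from the range $1 < p \leq 2$. There they compute a second derivative using resolvents, reduce to positive-definite matrices, and exploit the convexity of a trace functional. Ricard and Xu~\cite{RX} extend this method to von Neumann algebras, and they deduce the sharp martingale inequality. H.~Zhang~\cite{Zhang} recasts the method using multiple operator integrals and monotone metrics.

Hein\"avaara~\cite{Hei} proves the much deeper fact that the real span of two matrices in a Schatten class embeds isometrically into $L_p$. Kumar and Meka~\cite{KM} obtain the smoothness inequality from an elementary trace comparison, valid for $p \geq 3$.

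\subsection{The Closest Argument}

The simplest earlier proof we know for all $p$ is due to Z.~Xu and T.~Zhang~\cite[Sec.~2]{XZ}, who work with general von Neumann algebras. For $1 < p \leq 2$, they compare a divided difference with a power of $\abs{a}^p + \abs{b}^p$. We use the same weight. Moreover, when our first two eigenbases and spectra coincide, the bound between the outer members of~\eqref{eq:weights} is the adjoint form of their Lemma~2.2. We prove that bound in a different way.

Even for matrices, the route to Theorem~\ref{thm:main} through~\cite{XZ} and~\cite{HNTW} requires:
\begin{enumerate}
\item the divided-difference formula for the derivative of a matrix function;
\item a regularization that keeps the matrices invertible;
\item complex interpolation of an analytic family of operators between Schatten classes;
\item a duality argument to pass to $p \geq 2$; and
\item the three steps from~\cite{HNTW} listed above.
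\end{enumerate}
Here, items (1), (2), and (4) disappear. Item (3) gives way to Cauchy--Schwarz and a scalar integral, and item (5) gives way to Taylor's formula.

\section{Random Matrix Inequalities via Cauchy--Schwarz}
\label{sec:tools}

This section extends the calculation of Section~\ref{sec:scalar} to matrices. The sources of the individual techniques are collected in Section~\ref{sec:history}.

\subsection{Notation and Background}

Fix $p \geq 2$, and define $\psi(x) := \abs{x}^{p-2}x$ for real $x$, with the convention $0^0 = 1$. The derivative of $\abs{x}^p$ is $p\,\psi(x)$, and $\psi'(x) = \Cp\abs{x}^{p-2}$. Functions act on Hermitian matrices through the spectral theorem. For Hermitian $\mtx{A}, \mtx{H}$ and continuously differentiable $f$,
\begin{equation} \label{eq:derivative}
\frac{\mathrm{d}}{\mathrm{d}t} \tr f(\mtx{A} + t\mtx{H}) = \tr\big[\mtx{H} f'(\mtx{A} + t\mtx{H})\big].
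\end{equation}
For a polynomial, this follows from cyclicity of the trace. The general case follows by approximating $f$ and $f'$ uniformly on a compact interval.

Second derivatives of scalar functions are understood almost everywhere. The first derivative will always be locally Lipschitz, so Taylor's formula with integral remainder is valid.

\subsection{A Trace Inequality}

The next lemma is the substitute for~\eqref{eq:scalar}. It contains all of the difficulty caused by noncommutativity.

\begin{lemma}[Increments of the Gradient] \label{lem:trace}
Let $\mtx{A}, \mtx{B}$ be Hermitian matrices of the same size, and set $\mtx{H} = \mtx{B} - \mtx{A}$. For $p \geq 2$,
\[
0 \leq \tr\big[\mtx{H}(\psi(\mtx{B}) - \psi(\mtx{A}))\big]
\leq \Cp \left(\frac{\norm{\mtx{A}}_p^p + \norm{\mtx{B}}_p^p}{2}\right)^{1-2/p} \norm{\mtx{H}}_p^2.
\]
\end{lemma}

\begin{proof}
For $p = 2$, the trace equals $\norm{\mtx{H}}_2^2$. We may therefore assume that $\theta := 1 - 2/p$ lies in $(0,1)$. Choose orthonormal eigenbases
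\[
\mtx{A}\vct{x}_i = a_i\vct{x}_i, \qquad
\mtx{B}\vct{y}_j = b_j\vct{y}_j, \qquad
\mtx{H}\vct{z}_k = h_k\vct{z}_k,
\]
and introduce
\[
w_{ij} := \tfrac12\big(\abs{a_i}^p + \abs{b_j}^p\big), \qquad
\mtx{R} := \tfrac12\big(\abs{\mtx{A}}^p + \abs{\mtx{B}}^p\big), \qquad
\rho_k := \vct{z}_k^*\mtx{R}\vct{z}_k \geq 0.
\]
For any matrix $\mtx{F}$, write $F_{ij} := \vct{x}_i^*\mtx{F}\vct{y}_j$. When $\mtx{F}$ and $\mtx{G}$ are Hermitian, Parseval's identity gives
\begin{equation} \label{eq:parseval}
\sum_{i,j} \overline{F_{ij}}\, G_{ij} = \tr[\mtx{F}\mtx{G}]
\quad\text{and}\quad
\sum_{i,j} w_{ij}\abs{F_{ij}}^2 = \tr[\mtx{R}\mtx{F}^2].
\end{equation}

\emph{Step 1: Pass to entries.}
The $(i,j)$ entries of $\mtx{H}$ and of $\psi(\mtx{B}) - \psi(\mtx{A})$ are $(b_j - a_i)\,\vct{x}_i^*\vct{y}_j$ and $(\psi(b_j) - \psi(a_i))\,\vct{x}_i^*\vct{y}_j$. By the fundamental theorem of calculus,
\begin{equation} \label{eq:entries}
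\tr\big[\mtx{H}(\psi(\mtx{B}) - \psi(\mtx{A}))\big]
= \Cp \sum_{i,j} \abs{H_{ij}}^2 \int_0^1 \abs{(1-s)a_i + sb_j}^{p\theta} \dd s.
\end{equation}
This quantity is nonnegative. Each integral is at most $w_{ij}^\theta$, because $x \mapsto x^\theta$ is concave and $x \mapsto \abs{x}^p$ is convex. It now suffices to show that
\begin{equation} \label{eq:weights}
\sum_{i,j} w_{ij}^\theta \abs{H_{ij}}^2 \;\leq\; \sum_k \rho_k^\theta\, h_k^2 \;\leq\; (\tr\mtx{R})^\theta \norm{\mtx{H}}_p^2.
\end{equation}
The second relation is H\"older's inequality, since $\sum_k \rho_k = \tr\mtx{R}$.

\emph{Step 2: Pass to eigenvalues.}
For $u > 0$, define the Hermitian matrix $\mtx{F} := \sum_k h_k(\rho_k + u)^{-1}\vct{z}_k\vct{z}_k^*$. Computing traces in the basis $\{\vct{z}_k\}$, we find that
\[
S := \sum_k \frac{h_k^2}{\rho_k + u} = \tr[\mtx{F}\mtx{H}] = \tr\big[(\mtx{R} + u\Id)\mtx{F}^2\big].
\]
By~\eqref{eq:parseval} and Cauchy--Schwarz,
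\[
S^2 = \Big|\sum_{i,j} \overline{F_{ij}}\, H_{ij}\Big|^2
\leq \Big(\sum_{i,j} (w_{ij} + u)\abs{F_{ij}}^2\Big) \Big(\sum_{i,j} \frac{\abs{H_{ij}}^2}{w_{ij} + u}\Big)
= S \sum_{i,j} \frac{\abs{H_{ij}}^2}{w_{ij} + u}.
\]
Thus $S \leq \sum_{i,j} \abs{H_{ij}}^2/(w_{ij} + u)$. Multiply by $u$, and subtract from the identity $\sum_k h_k^2 = \sum_{i,j}\abs{H_{ij}}^2$ to reach
\[
\sum_{i,j} \frac{w_{ij}}{w_{ij} + u}\,\abs{H_{ij}}^2 \leq \sum_k \frac{\rho_k}{\rho_k + u}\, h_k^2.
\]
Integrate against $u^{\theta-1}\dd u$ on $(0,\infty)$. By scaling, $\int_0^\infty x(x+u)^{-1}u^{\theta-1}\dd u = c_\theta\, x^\theta$ for all $x \geq 0$, where $0 < c_\theta < \infty$. The first relation in~\eqref{eq:weights} follows.
\end{proof}

\subsection{Lowering the Power}

We will apply the following observation twice, to move from $p$ to $q$ and then from $q$ to $2$.

\begin{lemma}[Lowering the Power] \label{lem:power}
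Let $2 \leq q \leq p$ and $c \geq 0$. Let $g$ be a strictly positive function on an interval, with a locally Lipschitz derivative. Then $f = g^{q/p}$ has a locally Lipschitz derivative, and
\[
g'' \leq pc\, g^{1-2/p} \quad\text{implies}\quad f'' \leq qc\, f^{1-2/q}.
\]
\end{lemma}

\begin{proof}
The derivative $f' = (q/p)\,g^{q/p-1}g'$ is a product of locally Lipschitz functions. Since $q \leq p$,
\begin{equation} \label{eq:chain}
f'' = \frac{q}{p}\, g^{q/p-1} g'' + \frac{q(q-p)}{p^2}\, g^{q/p-2} (g')^2 \leq qc\, g^{(q-2)/p}.
\end{equation}
The right-hand side equals $qc\, f^{1-2/q}$.
\end{proof}

\subsection{A Random Matrix Plus Noise}

We can now prove the matrix form of Rio's inequality~\cite{RX,HNTW}. The sharp constant appears at once.

\begin{proposition}[Subquadratic Averages] \label{prop:averages}
Let $2 \leq q \leq p$. If $\mtx{X}$ and $\mtx{H}$ are random matrices of equal size with $\E[\mtx{H} \mid \mtx{X}] = \mtx{0}$, then
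\[
\tnorm{\mtx{X} + \mtx{H}}_{p,q}^2 \leq \tnorm{\mtx{X}}_{p,q}^2 + \Cp \tnorm{\mtx{H}}_{p,q}^2.
\]
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite and, since $\Cp \geq 1$, that $\tnorm{\mtx{X}}_{p,q} > 0$. We may also assume that both matrices are Hermitian, because
\[
\mtx{X} \mapsto 2^{-1/p} \begin{bmatrix} \mtx{0} & \mtx{X} \\ \mtx{X}^* & \mtx{0} \end{bmatrix}
\]
is a real-linear isometry for the Schatten $p$-norm.

Fix an outcome, and set $g(t) = \norm{\mtx{X} + t\mtx{H}}_p^p$ and $f(t) = \norm{\mtx{X} + t\mtx{H}}_p^q$. By~\eqref{eq:derivative}, we have $g'(t) = p\tr[\mtx{H}\psi(\mtx{X} + t\mtx{H})]$. For $s \neq t$, apply Lemma~\ref{lem:trace} to $\mtx{X} + s\mtx{H}$ and $\mtx{X} + t\mtx{H}$:
\[
0 \leq \frac{g'(t) - g'(s)}{t - s} \leq p\,\Cp \norm{\mtx{H}}_p^2 \left(\frac{g(s) + g(t)}{2}\right)^{1-2/p}.
\]
Hence $g'$ is locally Lipschitz, and $g'' \leq p\,\Cp\norm{\mtx{H}}_p^2\, g^{1-2/p}$. If $g$ has no zero, Lemma~\ref{lem:power} yields
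\begin{equation} \label{eq:pathwise}
f'' \leq q\,\Cp\norm{\mtx{H}}_p^2\, f^{1-2/q}.
\end{equation}
If $g(t_0) = 0$, then $f(t) = \abs{t - t_0}^q\norm{\mtx{H}}_p^q$, and~\eqref{eq:pathwise} holds because $q - 1 \leq \Cp$.

Next, we average over outcomes. We have $f'(0) = q\tr[\mtx{H}\mtx{J}]$, where $\mtx{J} = \norm{\mtx{X}}_p^{q-p}\psi(\mtx{X})$, read as zero when $\mtx{X} = \mtx{0}$. The matrix $\mtx{J}$ is a function of $\mtx{X}$, and $\norm{\mtx{J}} \leq \norm{\mtx{X}}_p^{q-1}$. Therefore $f'(0)$ is integrable by H\"older's inequality, and $\E f'(0) = 0$.

Put $\varphi(t) = \E f(t) = \tnorm{\mtx{X} + t\mtx{H}}_{p,q}^q$ and $c = \Cp\tnorm{\mtx{H}}_{p,q}^2$. Insert~\eqref{eq:pathwise} into Taylor's formula for $f$, take the expectation, and use Tonelli's theorem and H\"older's inequality. For $t \geq 0$, this gives
\[
\varphi(t) \leq \varphi(0) + qc\int_0^t (t-s)\,\varphi(s)^{1-2/q}\dd s =: \Phi(t).
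\]
Since $\varphi$ is continuous and $\varphi(0) > 0$, the function $\Phi$ is strictly positive and twice continuously differentiable. It satisfies $\Phi'(0) = 0$ and $\Phi'' = qc\,\varphi^{1-2/q} \leq qc\,\Phi^{1-2/q}$. Lemma~\ref{lem:power}, with $(q,2)$ in place of $(p,q)$, shows that $(\Phi^{2/q})'' \leq 2c$. Integrating twice,
\[
\varphi(1)^{2/q} \leq \Phi(1)^{2/q} \leq \Phi(0)^{2/q} + c = \varphi(0)^{2/q} + c. \qedhere
\]
\end{proof}

\subsection{History}
\label{sec:history}

The expansion~\eqref{eq:entries} in two eigenbases is the device behind Klein's inequality and the mean value trace inequality of Mackey et al.~\cite{MJCFT}. For $p \geq 3$, the latter bounds the trace in Lemma~\ref{lem:trace} by $\frac12\Cp\tr[\mtx{H}^2(\abs{\mtx{A}}^{p-2} + \abs{\mtx{B}}^{p-2})]$, which implies the lemma in that range. That bound is false for $2 < p < 3$. Indeed, let $\mtx{A} = \operatorname{diag}(1,0)$, and let $\mtx{H}$ have zero diagonal and off-diagonal entries $\varepsilon \to 0$. The trace is asymptotic to $2\varepsilon^2$, while the bound is asymptotic to $(p-1)\varepsilon^2$.

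The weights $w_{ij}$ appear in the work of Xu and Zhang~\cite{XZ}. The idea of taking diagonal entries in the eigenbasis of the perturbation goes back to Ball, Carlen, and Lieb~\cite{BCL}. The first relation in~\eqref{eq:weights} is an instance of the operator Jensen inequality~\cite{Davis,Hansen}, applied to the compression of the multiplier $(w_{ij})$ to the span of the matrices $\vct{z}_k\vct{z}_k^*$. Step~2 adapts the classical resolvent proof of that inequality. The treatment of $\varphi$ follows Rio~\cite{Rio}, whose method was extended to smooth Banach spaces by Dedecker and Merlev\`ede~\cite{DM}.

\section{Bounds for the Product}
\label{sec:products}

From this point, we follow the reasoning of~\cite[Sec.~5]{HNTW}. The details are included so that the proof is complete.

\subsection{Growth and Concentration}

Each new factor acts through its mean and adds conditionally centered noise, so Proposition~\ref{prop:averages} applies once per factor.

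\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mtx{Z}_i = \mtx{Y}_i\mtx{Z}_{i-1}$ and $\mtx{H}_i = (\mtx{Y}_i - \E\mtx{Y}_i)\mtx{Z}_{i-1}$. Independence and the bound $\norm{\mtx{A}\mtx{B}}_p \leq \norm{\mtx{A}}\norm{\mtx{B}}_p$ ensure that
\[
\E[\mtx{H}_i \mid \mtx{Z}_{i-1}] = \mtx{0}
\quad\text{and}\quad
\tnorm{\mtx{H}_i}_{p,q} \leq \sigma_i m_i \tnorm{\mtx{Z}_{i-1}}_{p,q}.
\]
In each of the decompositions
\[
\mtx{Z}_i = (\E\mtx{Y}_i)\mtx{Z}_{i-1} + \mtx{H}_i
\quad\text{and}\quad
\mtx{Z}_i - \E\mtx{Z}_i = (\E\mtx{Y}_i)(\mtx{Z}_{i-1} - \E\mtx{Z}_{i-1}) + \mtx{H}_i,
\]
the first summand is a function of $\mtx{Z}_{i-1}$. Proposition~\ref{prop:averages} gives
\begin{align*}
\tnorm{\mtx{Z}_i}_{p,q}^2 &\leq m_i^2\,(1 + \Cp\sigma_i^2)\,\tnorm{\mtx{Z}_{i-1}}_{p,q}^2; \\
\tnorm{\mtx{Z}_i - \E\mtx{Z}_i}_{p,q}^2 &\leq m_i^2\,\big(\tnorm{\mtx{Z}_{i-1} - \E\mtx{Z}_{i-1}}_{p,q}^2 + \Cp\sigma_i^2\,\tnorm{\mtx{Z}_{i-1}}_{p,q}^2\big).
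\end{align*}
Define $K_i = \norm{\mtx{Z}_0}_p^2\prod_{k \leq i} m_k^2$ and $P_i = \prod_{k \leq i}(1 + \Cp\sigma_k^2)$. Then
\[
\tnorm{\mtx{Z}_i}_{p,q}^2 \leq K_i P_i
\quad\text{and}\quad
\tnorm{\mtx{Z}_i - \E\mtx{Z}_i}_{p,q}^2 \leq K_i(P_i - 1).
\]
Indeed, both bounds hold for $i = 0$, and they propagate because $P_i = P_{i-1} + \Cp\sigma_i^2P_{i-1}$. Since $K_n = \norm{\mtx{Z}_0}_p^2M^2$ and $P_n \leq \econst^{\Cp v}$, we obtain~\eqref{eq:growth} and~\eqref{eq:conc}.
\end{proof}

\subsection{Application: Perturbations of the Identity}

The introductory theorem of~\cite{HNTW} is a consequence of Theorem~\ref{thm:main} and Markov's inequality.

\begin{corollary}[Tail Bounds] \label{cor:tails}
Let $\mtx{X}_1, \dots, \mtx{X}_n$ be independent $d \times d$ random matrices with $\norm{\E\mtx{X}_i} \leq \mu$ and $\norm{\mtx{X}_i - \E\mtx{X}_i} \leq b$ almost surely, where $b > 0$. Then $\mtx{Z}_n = (\Id + \mtx{X}_n/n)\cdots(\Id + \mtx{X}_1/n)$ obeys
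\begin{align*}
\Prob{\norm{\mtx{Z}_n} \geq t\,\econst^\mu} &\leq d\cdot\exp\left(\frac{-n\log^2 t}{2b^2}\right) &&\text{for $\log t \geq 2b^2/n$;} \\
\Prob{\norm{\mtx{Z}_n - \E\mtx{Z}_n} \geq t\,\econst^\mu} &\leq \max\{d,\econst\}\cdot\exp\left(\frac{-nt^2}{2\econst^2b^2}\right) &&\text{for $0 \leq t \leq \econst$.}
\end{align*}
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} with $q = p$, $\mtx{Z}_0 = \Id$, $m_i = \econst^{\mu/n}$, and $\sigma_i = b/n$, so that $M = \econst^\mu$ and $v = b^2/n$. For $t > 0$ and every $p \geq 2$, Markov's inequality bounds the two probabilities by
\[
d\,\big(t^{-2}\econst^{pv}\big)^{p/2}
\quad\text{and}\quad
d\,\big(t^{-2}(\econst^{pv} - 1)\big)^{p/2}.
\]
For the first claim, take $p = (\log t)/v \geq 2$. For the second, take $p = t^2/(\econst^2v)$. If this number is less than $2$, the claimed bound exceeds one. Otherwise, $pv \leq 1$ implies that $\econst^{pv} - 1 \leq \econst pv = t^2/\econst$, and the probability is at most $d\,\econst^{-p/2}$.
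\end{proof}

\section{Consequences and Extensions}
\label{sec:extensions}

Two further results come out of the proof with no additional work on matrices.

\subsection{Uniform Smoothness}

Let $\mtx{A}, \mtx{B}$ be fixed matrices, and let $\varepsilon$ be a uniformly random sign. Proposition~\ref{prop:averages}, with $q = p$, $\mtx{X} = \mtx{A}$, and $\mtx{H} = \varepsilon\mtx{B}$, reads
\[
\Big[\tfrac12\big(\norm{\mtx{A} + \mtx{B}}_p^p + \norm{\mtx{A} - \mtx{B}}_p^p\big)\Big]^{2/p} \leq \norm{\mtx{A}}_p^2 + (p-1)\norm{\mtx{B}}_p^2
\quad\text{for $p \geq 2$.}
\]
Thus the Ball--Carlen--Lieb inequality, which is the starting point of~\cite{HNTW}, is a corollary here.

\subsection{Higher Moments}

For $q > p \geq 2$, Proposition~\ref{prop:averages} and Theorem~\ref{thm:main} remain valid with $q - 1$ in place of $\Cp$. In the proof of the proposition, the triangle inequality shows that $g^{1/p}$ is Lipschitz with constant $\norm{\mtx{H}}_p$, so $\abs{g'} \leq p\norm{\mtx{H}}_p\,g^{1-1/p}$. The term that we discarded in~\eqref{eq:chain} is therefore at most $q(q-p)\norm{\mtx{H}}_p^2\,f^{1-2/q}$. Hence~\eqref{eq:pathwise} holds with the constant $(p-1) + (q-p) = q-1$, and the remaining steps are unchanged. The resulting constant $\max\{p,q\} - 1$ agrees with the one in~\cite{DM} for martingales with values in a commutative $L_p$ space.

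\end{document}
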